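\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\card{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\Set\{\}

\begin{document}
\title{A variance bound for corners over quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be a finite $D$-quasirandom group.
Zorin-Kranich proved that a dense subset of $G^{k}$ contains many corners
\[
\Set{(a_{1},\dotsc,a_{k}),(ga_{1},a_{2},\dotsc,a_{k}),\dotsc,(ga_{1},\dotsc,ga_{k})}
\]
for each $g$ outside a set of density $o_{D\to\infty}(1)$.
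We give a short proof by bounding the variance of the number of corners with the Cauchy--Schwarz inequality.
It shows that the exceptional set has density $O(D^{-2^{-k}})$.
\end{abstract}
\maketitle

\section{Notation and background}
This note is about the way in which the corners in a subset of $G^{k}$ are distributed among the possible side lengths.
We use the notation of \cite{ZK17}.
Left actions $T_{1},\dotsc,T_{k}$ of a group $G$ on a set \emph{commute} if $T_{i}^{g}T_{j}^{h}=T_{j}^{h}T_{i}^{g}$ for all $i\neq j$ and $g,h\in G$.
In that case each product
\[
T_{[j,i]}^{g}:=T_{j}^{g}\dotsm T_{i}^{g}
\]
is again a left action; for $i<j$ it is understood to be the identity.
For a function $f$ we abbreviate $f\circ T$ to $fT$.

The main example consists of the \emph{coordinate actions} on $G^{k}$, in which $T_{i}^{g}$ multiplies the $i$-th coordinate by $g$ from the left.
For these actions the set
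\[
C(g,\vec a):=\Set{T_{[1,i]}^{g}\vec a : 0\leq i\leq k}
\]
is the \emph{corner} with \emph{base point} $\vec a\in G^{k}$ and \emph{side length} $g\in G$.

Dense sets contain corners with $g\neq 1_{G}$.
For $G=\Z$ this is the theorem of Furstenberg and Katznelson \cite{FK78}.
For amenable groups it is due to Bergelson, McCutcheon, and Zhang \cite{BMZ97} if $k=2$ and to Austin \cite{Aus16b} in general.
For finite groups, Bergelson and Tao deduced the following count from the hypergraph removal lemma (for which see \cite{Gow07}).

\begin{theorem}[{\cite[Theorem 11]{BT14}}]
\label{thm:count}
For every $0<\delta<1$ and $k\in\N$ there are $\epsilon=\epsilon(\delta,k)\in(0,1]$ and $N=N(\delta,k)\in\N$ with the following property.
If $G$ is a finite group of order greater than $N$ and $A\subset G^{k}$ satisfies $\card{A}>\delta\card{G}^{k}$, then $C(g,\vec a)\subset A$ for at least $\epsilon\card{G}^{k+1}$ pairs $(g,\vec a)$.
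\end{theorem}

The main theorem of \cite{ZK17} is stated in terms of this constant $\epsilon$.
Here, as there, Theorem~\ref{thm:count} supplies the total number of corners and plays no part in showing that they are evenly distributed.
It is the only result that we quote, apart from textbook facts.

\section{Main result}
Let $D\geq 1$.
Following Gowers \cite{Gow08}, we say that a finite or compact group is \emph{$D$-quasirandom} if each of its non-trivial continuous unitary representations has dimension at least $D$.
Over such a group almost all side lengths occur frequently.

\begin{theorem}
\label{thm:main}
Let $\delta,k,\epsilon,N$ be as in Theorem~\ref{thm:count}, let $G$ be a finite $D$-quasirandom group with $D\geq N$, and let $A\subset G^{k}$ satisfy $\card{A}>\delta\card{G}^{k}$.
Then
\[
\card{\Set{\vec a\in G^{k} : C(g,\vec a)\subset A}}>\epsilon\card{G}^{k}/2
\]
for all but at most $12\epsilon^{-2}D^{-2^{-k}}\card{G}$ elements $g\in G$.
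\end{theorem}

With $o_{D\to\infty;\delta,k}(1)\card{G}$ exceptions this is Zorin-Kranich's theorem \cite[Theorem 2.1]{ZK17}.
The case $k=2$ was treated before that by Bergelson, Robertson, and Zorin-Kranich \cite{BRZ17}, using ergodic theory on ultraproducts, and by Austin \cite{Aus16a}, using the Frieze--Kannan regularity lemma.
Those papers also obtain an explicit threshold close to $\delta^{4}$ and syndeticity of the set of good side lengths, which we do not address.

We derive Theorem~\ref{thm:main} from a statement about arbitrary commuting actions.
Integrals over a compact group $G$ are taken with respect to the Haar probability measure, and actions are assumed to be jointly measurable.%
\footnote{If $G$ is not metrizable, we use the Baire $\sigma$-algebra, for which the coordinate actions are jointly measurable.
This loses nothing, because a Haar measurable function agrees almost everywhere with a Baire function.}
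The variance of a real function $g\mapsto c_{g}$ on $G$ is $\Var(c):=\int_{G}(c_{g}-\int_{G}c)^{2}\dif g$.

\begin{theorem}
\label{thm:variance}
Let $k\geq 0$, and let $T_{1},\dotsc,T_{k}$ be commuting measure-preserving actions of a compact $D$-quasirandom group $G$ on a probability space $X$.
For any measurable $f_{0},\dotsc,f_{k}:X\to[-1,1]$, the \emph{multicorrelation sequence of order $k$}
\[
c_{g}:=\int_{X}\prod_{i=0}^{k}f_{i}T_{[1,i]}^{g}
\]
satisfies $\Var(c)\leq 3D^{-2^{-k}}$.
\end{theorem}

Since $\int\abs{c-\int c}\leq\Var(c)^{1/2}$, the case of the coordinate actions contains the multiple weak mixing theorem \cite[Theorem 2.2]{ZK17}.
That theorem is proved in \cite{ZK17} by two inductions.
The first bounds $\int\abs{c}$ by Gowers box norms of the functions $f_{i}$ in suitable coordinates, and the second decomposes $f_{k}$ by the weak hypergraph regularity lemma.
Our proof is a single induction that involves neither box norms nor special coordinates nor a regularity lemma.

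\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:variance}]
Take the coordinate actions on $X=G^{k}$ and $f_{i}=1_{A}$ for all $i$, so that $c_{g}$ is the density of $\Set{\vec a : C(g,\vec a)\subset A}$.
If $G$ is non-trivial, then it acts non-trivially on the $(\card{G}-1)$-dimensional space of functions on $G$ with mean zero.
Hence $\card{G}>D\geq N$, and Theorem~\ref{thm:count} gives $\int c\geq\epsilon$.
This also holds for the trivial group, for which $c=1$.
By Chebyshev's inequality, the set of $g$ with $c_{g}\leq\epsilon/2$ has density at most $4\epsilon^{-2}\Var(c)\leq 12\epsilon^{-2}D^{-2^{-k}}$.
\end{proof}

\section{Tools}
We need one consequence of quasirandomness, namely the convolution inequality of Gowers \cite[Section 3]{Gow08}.
For completeness we include the standard proof, which uses the eigenvalue multiplicity argument of Sarnak and Xue \cite{SX91}.

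\begin{lemma}
\label{lem:convolution}
Let $G$ be a compact $D$-quasirandom group and let $\phi\in L^{2}(G)$ have mean zero.
Then the operator
\[
K\psi(h):=\int_{G}\phi(hg)\psi(g)\dif g
\]
on the complex space $L^{2}(G)$ has norm at most $D^{-1/2}\norm{\phi}_{2}$.
\end{lemma}
\begin{proof}
We may assume $K\neq 0$.
The Hilbert--Schmidt norm of $K$ is $\norm{\phi}_{2}$, so $K^{*}K$ is a compact positive operator whose eigenvalues sum to $\norm{\phi}_{2}^{2}$.
Its largest eigenvalue is $\norm{K}^{2}$, with eigenspace
\[
E=\Set{\psi : \norm{K\psi}_{2}=\norm{K}\norm{\psi}_{2}}.
\]
Replacing $\psi(g)$ by $\psi(t^{-1}g)$ replaces $K\psi(h)$ by $K\psi(ht)$, so left translations preserve $E$.
They act non-trivially on $E$, because only constants are fixed by all translations and $K$ annihilates constants.
Thus $\dim E\geq D$, and $D\norm{K}^{2}\leq\norm{\phi}_{2}^{2}$.
\end{proof}

\section{Multiple weak mixing}
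The passage from order $k-1$ to order $k$ in Theorem~\ref{thm:variance} has two steps.
\begin{enumerate}
\item Pair $c$ with its own deviation from the mean and remove $f_{0}$ by the Cauchy--Schwarz inequality.
This produces sequences of order $k-1$.
\item Replace these sequences by their means, using the inductive hypothesis.
What is left is a convolution, to which Lemma~\ref{lem:convolution} applies.
\end{enumerate}
The idea of testing a multicorrelation sequence against its own error term was used for $\Z$-actions by Frantzikinakis \cite{Fra15}, together with the Host--Kra inverse theorem.
Removing the bounded functions while retaining the test function is also familiar from the discrepancy estimates of Babai, Nisan, and Szegedy \cite{BNS92}.
The identity \eqref{eq:lower-order} below is the usual van der Corput computation, and it occurs in the proof of \cite[Proposition 4.1]{ZK17}.
There it is used inside absolute values.
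We keep the weight $\phi(g)\phi(hg)$ instead, and the cancellation in this weight does the work of the regularity lemma.

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
A sequence of order $0$ is constant.
Let $k\geq 1$ and assume the theorem for order $k-1$.
Put
\[
\phi(g):=c_{g}-\int_{G}c,
\qquad
V:=\Var(c)=\norm{\phi}_{2}^{2},
\qquad
u_{g}:=\prod_{i=1}^{k}f_{i}T_{[1,i]}^{g}.
\]
Since $\phi$ has mean zero,
\[
V=\int_{G}\phi(g)c_{g}\dif g=\int_{X}f_{0}\cdot\Big(\int_{G}\phi(g)u_{g}\dif g\Big).
\]
Apply the Cauchy--Schwarz inequality on $X$, expand the square, and write the second group variable as $hg$.
As $\abs{f_{0}}\leq 1$, this gives
\begin{equation}
\label{eq:cs}
V^{2}\leq\iint\phi(g)\phi(hg)\,c^{h}_{g}\dif g\dif h,
\qquad\text{where }
c^{h}_{g}:=\int_{X}u_{g}u_{hg}.
\end{equation}
We have $T_{[1,i]}^{hg}=T_{[1,i]}^{h}T_{[1,i]}^{g}$ and $T_{[1,i]}^{g}=T_{[2,i]}^{g}T_{1}^{g}$ for $i\geq 1$, and $T_{1}^{g}$ preserves the measure.
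Therefore
\begin{equation}
\label{eq:lower-order}
c^{h}_{g}=\int_{X}\prod_{i=1}^{k}\big(f_{i}\cdot f_{i}T_{[1,i]}^{h}\big)T_{[2,i]}^{g}.
\end{equation}
For each fixed $h$ this is a multicorrelation sequence of order $k-1$ for the actions $T_{2},\dotsc,T_{k}$.
Hence its mean $m(h):=\int_{G}c^{h}_{g}\dif g$ lies in $[-1,1]$, and $\Var(c^{h})\leq 3D^{-2^{1-k}}$.

Now substitute $c^{h}_{g}=m(h)+(c^{h}_{g}-m(h))$ in \eqref{eq:cs}.
By Lemma~\ref{lem:convolution}, the first summand contributes
\[
\int_{G}m(h)\,K\phi(h)\dif h\leq\norm{K\phi}_{2}\leq D^{-1/2}V.
\]
By the Cauchy--Schwarz inequality on $G^{2}$, the second contributes at most
\[
\Big(\iint\phi(g)^{2}\phi(hg)^{2}\dif g\dif h\Big)^{1/2}
\Big(\int_{G}\Var(c^{h})\dif h\Big)^{1/2}
\leq V\cdot\sqrt{3}\,D^{-2^{-k}}.
\]
Altogether $V^{2}\leq(D^{-1/2}+\sqrt{3}\,D^{-2^{-k}})V$.
Since $D^{-1/2}\leq D^{-2^{-k}}$ and $1+\sqrt{3}<3$, it follows that $V\leq 3D^{-2^{-k}}$.
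\end{proof}

\end{document}
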